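\documentclass[smallextended]{svjour3}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}

\begin{document}
\title{Edge degeneracy and quantum wires in 1D cluster states protected by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine the largest quantum system that can be teleported, by sequential single-site measurements, in every state of a one dimensional phase protected by a finite on-site symmetry. Its dimension is the largest dimension of an irreducible projective representation, in the class of the phase, of an abelian subgroup. This value was known to be attainable. We prove that an arbitrarily weak symmetric perturbation destroys anything larger. A symmetry can therefore protect the ground state degeneracy and protect no quantum wire at all. We construct such a symmetry for the cluster state from the five-qubit code. In that example the localizable entanglement decays exponentially even if the qubits are measured adaptively in any order.
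\end{abstract}

\section{Introduction}

In measurement based quantum computation \cite{RB}, information is moved and processed by measuring the sites of an entangled state one at a time. The most basic task is the quantum wire: measurements in the bulk of a chain should leave its two ends entangled, however long the chain is. The figure of merit is the localizable entanglement \cite{VPC,VMC}. The one dimensional (1d) cluster state is a perfect wire, and one would like to know when symmetry alone guarantees this property.

Son, Amico and Vedral \cite{SAV} traced the fourfold ground state degeneracy of the open cluster chain to a $Z_2\times Z_2$ symmetry, and proposed this protected order as a reason to use the chain for computation. For on-site symmetries, which are the ones considered here, the protection of the degeneracy is well understood \cite{PTBO,CGW,SPC}. A phase with finite symmetry group $G$ is labelled by a class $\omega\in H^2(G,U(1))$, and each edge carries a projective representation of that class (or of its conjugate). The degeneracy per edge is thus at least $\delta(\omega)$, the smallest dimension of such a representation.

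For the wire, the known criteria are sufficient conditions. Else, Schwarz, Bartlett and Doherty \cite{Else} proved that it is protected for abelian groups with a maximally non-commutative class. Non-abelian examples followed \cite{MM,PW}. Stephen, Wang, Prakash, Wei and Raussendorf \cite{SWPWR} obtained universal single-qubit gates whenever some abelian subgroup carries such a class, and string order was later shown to suffice \cite{RYA}. In the other direction, a large class of teleportation protocols implies symmetry protected order \cite{HSF}, and an equivalence of the two notions has been conjectured (see the discussion in \cite{Stephen}). The negative results that we know concern other questions: the entanglement localizable on two single sites can vanish in a non-trivial phase \cite{Marvian}, and deterministic universal gates can fail when the symmetry is not on-site \cite{LJF}. However, some non-trivial classes are trivial on every abelian subgroup. They form the Bogomolov multiplier \cite{Bog}, and string order does not detect them \cite{PT,KW}. The sufficient conditions are silent about these phases. For other phases they leave open whether adaptive measurements can transmit more than an abelian subgroup provides.

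In this paper we answer both questions. For an abelian subgroup $A\subseteq G$, all irreducible projective representations of class $\omega|_A$ have the same dimension $d_A=(|A|/|A_0|)^{1/2}$, where $A_0$ consists of the elements whose operators commute with those of all of $A$ \cite{Karp}. Put
\begin{equation}\label{eq:d}
d(\omega)=\max_{A\subseteq G\ {\rm abelian}} d_A .
\end{equation}
We prove that $d(\omega)$ is exactly the dimension that sequential adaptive measurements can teleport throughout the phase. Hence the symmetry protects the degeneracy when $\omega$ is non-trivial, but it protects a wire only when $\omega$ lies outside the Bogomolov multiplier. For abelian $G$ one has $d=\delta$, which is why $Z_2\times Z_2$ shows no difference. In general $\delta$ can be arbitrarily large while $d=1$. We first exhibit the effect in an encoded cluster state with five qubits per cell, where the measurements may come in any order, and then give the construction for all $G$ and $\omega$.

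\section{Symmetry protected quantum wires}\label{sec:wire}

We write $X,Y,Z$, or $\sigma^1,\sigma^2,\sigma^3$, for the Pauli matrices. The open cluster chain has the Hamiltonian $H_C=-\sum_{i=2}^{2n-1}Z_{i-1}X_iZ_{i+1}$. Group its qubits in pairs, and let $|st\rangle$ be the state of a pair with $X$-eigenvalues $(-1)^s$ and $(-1)^t$. The four ground states are the matrix product states generated by
\begin{equation}\label{eq:cluster}
J_C=\frac12\sum_{s,t=0}^1|st\rangle\otimes X^tZ^s .
\end{equation}

In general we consider a periodic chain whose cell consists of finitely many sites, each carrying a linear unitary representation of $G$. A cell is described by an isometry $J:V\to({\rm cell})\otimes V$ that intertwines the action of $G$. The bond space $V$ has dimension $D$ and carries a projective representation of class $\omega$. The state of $n$ cells is obtained by applying $J$ $n$ times to one half of the invariant maximally entangled state $\Phi\in\bar V\otimes V$. The two outer factors are the \emph{end spins}, which purify the edge modes. More generally, a \emph{symmetric state of class $\omega$} is any vector, invariant up to a phase, on a set of sites and two end spins of classes $\bar\omega$ and $\omega$.

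A \emph{protocol} is a finite tree of single-site measurements. Each node carries a product effect $E=\bigotimes_jE_j$, and the root carries the identity. At each step one factor $E_j$ is split into a sum of positive operators, one for each child. The site and the splitting may depend on all earlier outcomes. Since any measurement can be refined, we let the leaves have rank one, $E=|x\rangle\langle x|$. The protocol is \emph{sequential} if the sites are split once each, from left to right. This includes all non-adaptive measurements. It has \emph{$r$ visits} if the order is arbitrary and each site is split at most $r$ times.

A leaf $x$ leaves the end spins in the state with coefficient matrix $K_x=\langle x|J\cdots J$, an operator on $V$. Its probability is $p_x=\tr K_x^\dagger K_x/D$, and we denote its ordered Schmidt weights by $\lambda_1(x)\geq\lambda_2(x)\geq\dots$. Our main result is the following.

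\begin{theorem}\label{thm:main}
Let $G$ be a finite group, $\omega\in H^2(G,U(1))$ and $d=d(\omega)$.

(a) In every symmetric state of class $\omega$, non-adaptive single-site measurements and local operations on the end spins produce, with certainty, a maximally entangled state of Schmidt rank $d$.

(b) Let $V$ be an irreducible projective representation of class $\omega$ and dimension $D$. There is a valence bond chain with bond space $V$ and decoupled spectator sites, with commuting Hamiltonian $H_0$, that has the following property. For every small enough $\epsilon>0$ there is a symmetric Hamiltonian $H_\epsilon$, obtained from $H_0$ by a symmetric unitary $1+O(\epsilon)$ in each cell, and a constant $\kappa<1$, such that every sequential protocol on $n$ cells of its ground state satisfies
\begin{equation}\label{eq:main}
\sum_xp_x\sum_{i>d}\lambda_i(x)\leq\binom{D}{d+1}\kappa^n .
\end{equation}
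\end{theorem}

The Hamiltonian $H_\epsilon$ has the same spectrum as $H_0$, so its gap and its $D^2$-fold degeneracy are exactly preserved. A state of Schmidt rank $d$ has fidelity at most $d/k$ with a maximally entangled state of rank $k$. By (\ref{eq:main}), the fidelity that can be reached for $k>d$ exceeds $d/k$ only by an exponentially small amount. For $d=1$ the localizable entanglement itself decays exponentially. Leaving any number of cells unmeasured at the two ends does not help, since these cells act on the end spins by isometries.

Part (a) is essentially known \cite{Else,SWPWR}, and we recall the argument. Choose $A$ with $d_A=d$ and measure each site in a common eigenbasis of $A$. The state of the end spins is then $A$-invariant up to a phase. The reduced state of one end spin commutes with a projective representation of $A$, so each of its eigenvalues has a multiplicity divisible by $d$. Up to local isometries, the state therefore contains a maximally entangled factor of rank $d$.

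For the converse we adapt the determinant method of \cite{VMC,WPC} to adaptive protocols. Consider a protocol on a single cell and a subspace $W\subseteq V$ of dimension $m$. Write $M|_W$ for the compression of an operator $M$ to $W$. The inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:value}
\sum_x\det\big(K_x^\dagger K_x|_W\big)^{1/m}\leq\frac1m\sum_x\tr\big(K_x^\dagger K_x|_W\big)=1 .
\end{equation}
Equality holds if and only if every $K_x^\dagger K_x|_W$ is a scalar. We then call the protocol \emph{lossless} on $W$.

The supremum of the left side of (\ref{eq:value}), over $W$ and over sequential protocols or protocols with $r$ visits, is attained. Indeed, consider a node at which a site of dimension $k$ is split, and rescale its branches by non-negative weights. The result is again a protocol if the weights obey $k^2$ linear equations, and the left side of (\ref{eq:value}) is linear in the weights. Thus $k^2$ branches per node suffice. The depth is bounded, so we are maximizing a continuous function on a compact set.

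Suppose now that no sequential protocol on a cell is lossless on any subspace of dimension $m=d+1$. The maximum is then some $\kappa<1$. If $K$ is injective on $W$, we have
\[
\det\big((K'K)^\dagger K'K|_W\big)=\det\big(K^\dagger K|_W\big)\,\det\big(K'^\dagger K'|_{KW}\big),
\]
and otherwise the left side vanishes. By induction, the sum in (\ref{eq:value}) is at most $\kappa^n$ for $n$ cells. Let $s_1\geq s_2\geq\dots$ be the singular values of $K_x$. The product $s_1^2\cdots s_m^2$ is at most the sum of the principal $m\times m$ minors of $K_x^\dagger K_x$. Hence
\[
p_x\sum_{i>d}\lambda_i(x)\leq s_m^2\leq\sum_W\det\big(K_x^\dagger K_x|_W\big)^{1/m},
\]
where $W$ runs over the $\binom Dm$ coordinate subspaces. Summing over $x$ gives (\ref{eq:main}). It remains to construct cells that admit no lossless protocol.

\section{Cluster states without a wire}\label{sec:five}

We begin with a small example, in which the obstruction can be checked by hand. Each cell has five qubits $1,\dots,5$, and $a,b,c$ denote three virtual qubits. Consider the table
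\begin{equation}\label{eq:table}
\begin{array}{c|c|cccc|c|c|c}
 &a&1&2&3&4&b&5&c\\ \hline
g_1&I&X&Z&Z&X&I&I&I\\
g_2&X&I&X&Z&Z&X&X&X\\
g_3&I&X&I&X&Z&Z&Z&I\\
g_4&Z&Z&X&I&X&I&Z&Z
\end{array}
\end{equation}
Columns $1,\dots,5$ are the stabilizer generators of the five-qubit code \cite{LMPZ,BDSW}. Let $G$ be the group that they generate as 5-tuples of matrices, multiplied entry by entry. Each qubit carries a linear representation of $G$, and $G$ modulo signs is $Z_2^4$.

Column $a$ defines a projective representation $V$ of $G$. To see that its class $\omega$ is non-trivial we use group commutators, as in \cite{PT}. The commutators $[g_1,g_3]$, $[g_2,g_3]$ and $[g_2,g_4]$ equal $-1$ exactly on the qubits $\{3,4\}$, $\{3,5\}$ and $\{4,5\}$, respectively. Therefore
\begin{equation}
[g_1,g_3]\,[g_2,g_3]\,[g_2,g_4]=1\quad\mbox{in }G .
\end{equation}
On $V$ the same product equals $-1$, and no choice of phases changes a commutator. Thus $\delta(\omega)=2$, and $G$ protects a qubit at each edge.

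\begin{theorem}\label{thm:five}
There is a $G$-covariant isometric encoding of each pair of cluster qubits into five qubits with the following property. For every $r$ there is $\kappa_r<1$ such that any protocol with $r$ visits on $n$ cells leaves the end spins with average concurrence at most $\kappa_r^{\,n}$.
\end{theorem}

To construct the encoding, note that the rows of (\ref{eq:table}) restricted to $a,1,2,3,4,b$ are independent and commute. They define a code with two logical qubits. The operator $Z_aZ_b$ is a non-trivial logical operator, and we choose a logical basis in which it acts as $Z\otimes I$. In this basis take
\begin{equation}\label{eq:psi}
\psi=\frac1{\sqrt2}|00\rangle+\frac12\big(e^{i\pi/8}|10\rangle+e^{3i\pi/8}|11\rangle\big)
=\frac{|0\rangle|\alpha\rangle+|1\rangle|\beta\rangle}{\sqrt2}.
\end{equation}
Then $\langle Z_aZ_b\rangle=0$, while all other logical Pauli operators have non-zero expectation. Indeed, the Bloch vectors of $\alpha$ and $\beta$ are $(0,0,1)$ and $(1,1,0)/\sqrt2$, so their sum and difference have no zero component. Moreover, the four numbers $\langle\alpha|\sigma|\beta\rangle$, $\sigma\in\{I,X,Y,Z\}$, are non-zero and their phases are odd multiples of $\pi/8$.

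The \emph{syndrome} of a Pauli operator is the string of four bits that records with which rows of (\ref{eq:table}) it anticommutes:
\begin{equation}\label{eq:syn}
\begin{array}{c|ccccc|cc}
 &1&2&3&4&5&a&b\\ \hline
X&0001&1000&1100&0110&0011&0001&0010\\
Y&1011&1101&1110&1111&0111&0101&0110\\
Z&1010&0101&0010&1001&0100&0100&0100
\end{array}
\end{equation}
Only operators of zero total syndrome can have non-zero expectation in $\psi$. On $a$ and $b$ the only non-trivial one is $Z_aZ_b$, so the reduced state of these two qubits is maximally mixed. In particular, $\sqrt2\,\psi$ defines an isometry from $a$ to $1,2,3,4,b$.

We follow it by the isometry $|i\rangle_b\mapsto|i\rangle_5|i\rangle_c$, which is covariant by the last three columns of (\ref{eq:table}). The result is a covariant isometry $J$ from $a$ to the cell and $c$. The second map only dephases $b$, so the reduced state of $a$ and $c$ is again maximally mixed. This means that
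\begin{equation}
J=\frac12\sum_{s,t}|\varphi_{st}\rangle\otimes X^tZ^s
\end{equation}
with orthonormal vectors $\varphi_{st}$. Comparing with (\ref{eq:cluster}), we see that our state is the cluster state encoded by $|st\rangle\mapsto\varphi_{st}$. On the encoded qubits, $g_2$ and $g_4$ act as the usual generators of $Z_2\times Z_2$, and $g_1,g_3$ act trivially. Encoding the terms of $H_C$ and penalizing the complement of the $\varphi_{st}$ gives a gapped, symmetric, commuting Hamiltonian with four ground states.

We now show that no protocol on qubits $1,\dots,4$, in any order, is lossless. In a lossless protocol every leaf leaves $a$ and $b$ maximally entangled. Summing over the leaves below a node with effect $E$, we get $\langle\psi|\tau\otimes E|\psi\rangle=0$ for each of the six Pauli operators $\tau$ on $a$ or on $b$. Write $E_j\propto1+u_j\cdot\sigma$. For a Pauli string $P$ on the four qubits, let $u^P$ be the product of the corresponding components of the Bloch vectors $u_j$. The condition becomes
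\begin{equation}\label{eq:F}
\sum_{P\ \text{with the syndrome of}\ \tau}\langle\tau P\rangle\,u^P=0 .
\end{equation}
The coefficient $\langle\tau P\rangle$ is non-zero if $P$ has weight at most two. Otherwise $\tau PZ_aZ_b$ would be a stabilizer up to a phase. It is not the identity, and every other stabilizer has weight four on qubits $1,\dots,5$, hence weight at least three on qubits $1,\dots,4$.

The syndromes of the operators $\tau$ form the set $\mathcal C=\{0001,0101,0010,0110,0100\}$. The two other non-zero syndromes with first bit $0$ form the set $\mathcal N=\{0011,0111\}$. These are the syndromes of $X_5$ and $Y_5$, and they differ by $0100$. We call $X_1,Z_2,Z_3,X_4$ \emph{longitudinal}. Their syndromes lie in $\mathcal C$ and are different from $0100$. The other eight Pauli operators on qubits $1,\dots,4$ are \emph{transverse}, and their syndromes have first bit $1$. Equation (\ref{eq:F}) gives a simple rule. If the strings that can contribute have pairwise different syndromes, then $u^P=0$ for every string of weight at most two with syndrome in $\mathcal C$.

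We claim that every node is of one of three types:
\begin{itemize}
\item[(0)] all four Bloch vectors vanish;
\item[(1)] exactly one is non-zero, and it has no longitudinal component;
\item[(2)] exactly two are non-zero, and they lie along transverse axes $P,P'$ such that $PP'$ has syndrome in $\mathcal N$.
\end{itemize}
The root has type (0). A step on qubit $l$ replaces $u_l$ by some $w$. The other three vectors are unchanged and form, by themselves, a configuration of one of the three types. We treat these in turn, using that the fifteen single-qubit syndromes in (\ref{eq:syn}) are distinct.

If they have type (0), the rule removes the longitudinal component of $w$, and the child has type (0) or (1).

If they have type (1), let $u$ be the non-zero vector. The sixteen strings on its qubit and on $l$ have different syndromes, so the rule applies and $w$ is transverse. If $w=0$ the child has type (1). If $w\neq0$, every product of a non-zero component of $u$ and one of $w$ must have syndrome in $\mathcal N$. Were $u$ or $w$ to have two non-zero components, two of these syndromes would differ by a longitudinal one, whereas the elements of $\mathcal N$ differ by $0100$. So the child has type (2).

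If they have type (2), the contributing strings are products of $1,P,P',PP'$ with a Pauli operator on $l$. Their syndromes are different, because $P,P',PP'$ have the syndromes of operators on qubits other than $l$. The rule again removes the longitudinal component of $w$. Let $Q$ be transverse on $l$. The syndromes of $PQ$ and $P'Q$ lie in $\mathcal C\cup\mathcal N$ and differ by an element of $\mathcal N$. They cannot both lie in $\mathcal N$, so the $Q$-component of $w$ vanishes too. Hence $w=0$, and the child has type (2).

This proves the claim. At a leaf all four Bloch vectors have length one, which is a contradiction. By Section \ref{sec:wire} with $m=2$, the sum $\sum_x|\det K_x|$ for these four qubits is at most some $\kappa_r<1$.

Finally we pass to the whole chain, where the protocol may jump between cells. The average concurrence is $\sum_x|\det K_x|$. Divide the chain into segments, each consisting either of qubits $1,\dots,4$ of a cell or of its qubit $5$. Then $|\det K_x|$ is a product over segments. For a segment $S$ and a node of the protocol, let $f_S$ be the supremum of the sum of determinants that can still be reached on $S$, from its current effect and with its remaining visits. A step inside $S$ leaves the other functions unchanged, and the sum of $f_S$ over the children is at most its value at the parent. So the sum of $\prod_Sf_S$ over the leaves, which is $\sum_x|\det K_x|$, is at most its value at the root. By (\ref{eq:value}) the fifth qubits contribute at most $1$ each, and this value is at most $\kappa_r^{\,n}$. This proves Theorem \ref{thm:five}.

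\section{Perturbation of the valence bond states}\label{sec:general}

We now prove Theorem \ref{thm:main}(b) for arbitrary $G$ and $\omega$. If $D=d$ there is nothing to prove, so we assume $D>d$, and in particular $G\neq1$. The idea is that the outcomes of a measurement break the symmetry step by step, until an abelian subgroup remains. We add spectator sites that test whether the transmitted subspace fits into an irreducible representation of that subgroup.

The spectators form $|G|^2$ consecutive blocks, defined recursively. Let $R$ be the regular representation of $G$, and let $T_{<t}$ be the Hilbert space of the blocks before block $t$. Fix bases of the two real vector spaces
\begin{align*}
\mathcal A_t&=\{G\mbox{-invariant Hermitian operators on }V\otimes T_{<t}\},\\
\mathcal B_t&=\{G\mbox{-invariant Hermitian operators }B\mbox{ on }V\otimes T_{<t}\otimes R\ :\ \tr_RB=0\}.
\end{align*}
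Block $t$ contains two kinds of sites $j$, each with a test operator $\Theta_j$ that acts on $V$, on $T_{<t}$ and on $j$:
\begin{itemize}
\item[(i)] a site $R$ for each basis element $B$ of $\mathcal B_t$, with $\Theta_j=B$;
\item[(ii)] a qubit with trivial $G$-action for each set of three distinct basis elements $C_1,C_2,C_3$ of $\mathcal A_t$, with $\Theta_j=\sum_{i=1}^3C_i\otimes\sigma^i$.
\end{itemize}
Every block has a site of kind (i), since $R$ is reducible. Each $\Theta_j$ is invariant and has zero partial trace over site $j$. Let $T$ be the Hilbert space of all blocks, and $\Theta=\sum_j\Theta_j$.

A cell consists, from left to right, of the sites of $T$, a copy $T'$ of them, and one site $Q=V\otimes\bar V$. The group acts on $T$ by real matrices, so the standard maximally entangled state $\Omega\in T\otimes T'$ is invariant. The Hamiltonian $H_0$ is the sum of the projectors $1-|\Omega\rangle\langle\Omega|$ in each cell and $1-|\Phi\rangle\langle\Phi|$ between the $\bar V$ of one cell and the $V$ of the next. It has gap $1$ and $D^2$ ground states on the open chain. Its isometry is $J_0v=\Omega\otimes v\otimes\Phi$, with $v$ stored in the first factor of $Q$. We let $\Theta$ act on that factor and on $T'$, and define
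\begin{equation}
J_\epsilon=(1+\epsilon\Theta)^{1/2}J_0,\qquad0<\epsilon<1/\|\Theta\| .
\end{equation}
This is a covariant isometry, because $\Theta$ is invariant and $\tr_{T'}\Theta=0$.

To obtain $H_\epsilon$, drop the common factor $\Phi$ and regard $J_0,J_\epsilon$ as maps into $T\otimes T'\otimes V$. The operator
\[
M=J_\epsilon J_0^\dagger+(1-J_\epsilon J_\epsilon^\dagger)(1-J_0J_0^\dagger)
\]
commutes with $G$, equals $1+O(\epsilon)$, and satisfies $MJ_0=J_\epsilon$ and $M^\dagger MJ_0=J_0$. For small $\epsilon$, $U=M(M^\dagger M)^{-1/2}$ is therefore a symmetric unitary with $U=1+O(\epsilon)$ and $UJ_0=J_\epsilon$. Conjugating $H_0$ by $U$ in every cell gives $H_\epsilon$.

Suppose that a sequential protocol on one cell is lossless on a subspace $W$ of dimension $m\geq2$. By Section \ref{sec:wire} it suffices to prove $m\leq d$. We write $C\simeq0$ when $C|_W$ is a scalar. For an effect $E$ on $T$,
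\[
J_\epsilon^\dagger EJ_\epsilon=\frac{\tr_{T'}[(1+\epsilon\Theta)E^{\rm T}]}{\dim T}.
\]
To absorb the transpose, we label each outcome on a site of $T$ by the complex conjugate of its unit vector. Consider a node with outcomes $x=x_1\otimes\dots\otimes x_j$ on the first $j$ sites. The sum of $K^\dagger K$ over the leaves below it is a positive multiple of $1+\epsilon\sum_{i\leq j}\langle x|\Theta_i|x\rangle$, and it is scalar on $W$. Comparing the node with its parent, we find
\begin{equation}\label{eq:test}
\langle x|\Theta_j|x\rangle\simeq0\qquad\mbox{at every node.}
\end{equation}

Next we select a path in the tree. Say that $g\in G$ \emph{moves} an outcome $y\in R$ if $gy$ is not proportional to $y$. Let $N(g)$ count the outcomes along the path so far that $g$ moves. Call $g$ \emph{quiet} in a block if $N(g)<|G|$ at the start of that block. At each site of kind (i), follow an outcome that is moved by a quiet element, if there is one. In all other cases follow any outcome.

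The quantity $\sum_g\min(N(g),|G|)$ increases in each block in which such an outcome is available, and it stays below $|G|^2$ because the identity moves nothing. So there is a block $t$ in which no such outcome is available at any node of the path. Let $A$ be the subgroup generated by the elements that are quiet in this block. At each site of kind (i) in the block, all the available outcomes are common eigenvectors of $A$. They span the faithful representation $R$, so $A$ is abelian.

Let $x\in T_{<t}$ be the product of the outcomes of the earlier blocks. Every $g\notin A$ moves at least $|G|$ of its factors. We can therefore assign to these elements distinct sites $j(g)$ such that $g$ moves $x_{j(g)}$. Choose $f_{j(g)}$ orthogonal to $g^{-1}x_{j(g)}$ but not to $x_{j(g)}$, and put $f_j=x_j$ on the other sites. The vector $f=\bigotimes_jf_j$ satisfies
\[
\langle x|g|f\rangle=0\quad(g\notin A),\qquad\langle x|f\rangle\neq0 .
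\]
Let $O$ be a Hermitian operator on $V$, or on $V\otimes R$, that commutes with $A$. Then
\begin{equation}\label{eq:twirl}
\hat O=\sum_{g\in G}g\,\big(O\otimes|f\rangle\langle f|\big)\,g^\dagger
\end{equation}
is $G$-invariant, and $\langle x|\hat O|x\rangle=\gamma O$ with $\gamma=\sum_{g\in A}|\langle x|g|f\rangle|^2>0$. There are two cases.

Suppose first that $A$ is trivial. By (\ref{eq:twirl}), the map $C\mapsto\langle x|C|x\rangle|_W$ takes $\mathcal A_t$ onto the Hermitian operators on $W$. Modulo scalars this space has dimension $m^2-1\geq3$. Hence there are basis elements $C_1,C_2,C_3$ whose images are linearly independent modulo scalars. Consider the qubit of block $t$ that belongs to them, and an outcome on it with unit Bloch vector $\nu$. Equation (\ref{eq:test}) gives $\sum_i\nu_i\langle x|C_i|x\rangle\simeq0$, a contradiction.

So $A$ is non-trivial. Let $\Pi$ be the projector onto the $A$-invariant vectors of $R$, which has rank $|G|/|A|$. At a site of kind (i) in block $t$, each outcome lies in an eigenspace of $A$. The effects of the outcomes in the range of $\Pi$ therefore add up to $\Pi$. Summing (\ref{eq:test}) over these outcomes, with their weights, gives
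\begin{equation}\label{eq:B}
\langle x|\tr_R(B\,\Pi)|x\rangle\simeq0
\end{equation}
for the basis element $B$ tested at that site. The vector $x$ and the projector $\Pi$ are the same for all sites of the block. By linearity, (\ref{eq:B}) holds for every $B\in\mathcal B_t$.

Now let $C$ be any Hermitian operator on $V$ that commutes with $A$, and take $O=C\otimes(\Pi-1/|A|)$. Its partial trace over $R$ vanishes, so $\hat O\in\mathcal B_t$. With $B=\hat O$, (\ref{eq:B}) reads
\begin{equation}
\gamma\,\frac{|G|}{|A|}\Big(1-\frac1{|A|}\Big)\,C\simeq0 .
\end{equation}
Thus the whole commutant of $A$ is scalar on $W$, a condition of Knill--Laflamme type \cite{KL}. Decompose $V$ into orthogonal irreducible $A$-subspaces, each of dimension $d_A$. Their projectors commute with $A$ and sum to the identity, so one of them compresses to a non-zero scalar on $W$. Comparing ranks, $m\leq d_A\leq d$. This completes the proof of Theorem \ref{thm:main}.

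For the cluster chain the result takes a simple form. Let $G$ act on the cluster qubits through a surjection $\pi:G\to Z_2\times Z_2$, and allow spectators in arbitrary representations. The valence bond state is then the cluster state, in a suitable basis of each pair. Its degeneracy is protected if and only if the cluster class remains non-trivial on $G$. Its wire is protected if and only if $G$ has two \emph{commuting} elements whose images generate $Z_2\times Z_2$. Indeed, two such elements anticommute on $V$, and if there are none, every abelian subgroup has a cyclic image.

The gap between degeneracy and wire can be as large as we like. Let $q=2^k$ and let $\Tr$ be the trace from $\mathbb F_q$ to $\mathbb F_2$. On $\mathbb F_q\times\mathbb F_q$ consider the group law of Suzuki type \cite{Higman} and the cocycle
\begin{equation}
(a,z)(b,w)=(a+b,\,z+w+ab^2),\qquad
\omega\big((a,z),(b,w)\big)=(-1)^{\Tr(ab^4)} .
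\end{equation}
Two elements commute only if $ab(a+b)=0$. The cocycle is symmetric on such pairs, so $d(\omega)=1$. In an irreducible representation the elements $(0,z)$ act as $(-1)^{\Tr(cz)}$ for some $c\in\mathbb F_q$. The elements $(a,0)$ then give an irreducible projective representation of the additive group $\mathbb F_q$, with commutator $(-1)^{\Tr[ab^4+a^4b+c(ab^2+a^2b)]}$. This sign is $1$ for all $b$ only if
\[
a^{16}+c^4a^8+c^2a^2+a=0,
\]
which has at most $16$ solutions. Hence $\delta(\omega)\geq2^{k/2-2}$. The open chain has a protected degeneracy of at least $2^{k-4}$, and yet the phase contains states with exponentially decaying localizable entanglement.

\section{Conclusion}

We have shown that a finite on-site symmetry protects a sequential quantum wire of dimension exactly $d(\omega)$. The wire obtained from an abelian subgroup is thus optimal, and non-trivial symmetry protected order does not in general imply an infinite entanglement length. The failure needs no fine tuning. The constants $\kappa$ and $\kappa_r$ are maxima over compact sets and depend continuously on $J$, so the decay persists for all nearby isometries. Our states have zero correlation length, and a joint measurement on a whole cell restores the wire. For any fixed $\ell$, however, inserting $\ell-1$ idle sites between consecutive sites extends both theorems to joint measurements on disjoint groups of $\ell$ consecutive sites.

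Some questions remain. The cells of Section \ref{sec:general} are extremely large, and we have no useful estimate of $\kappa$. For a general group our bound covers sequential protocols only, and we do not know whether measuring out of order can beat $d(\omega)$ throughout some phase. Theorem \ref{thm:five} excludes this for one phase of the cluster chain, but we have not shown that $\kappa_r$ stays away from $1$ as the number of visits grows.

\end{document}
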